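\documentclass[a4paper,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\usepackage{times}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rpl}{r_{\rm pl}}

\begin{document}

\title{Universal polarization distribution around charged black holes in nonlinear electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the polarized image of a source near a stationary charged black hole in general relativity coupled to nonlinear electrodynamics, without assuming spherical or axial symmetry. Vacuum birefringence removes the dependence of the electric vector polarization angle (EVPA) on the source and on the strong-field metric. Modulo $90^\circ$, the band-averaged EVPA at the screen point $z$ tends at high frequency to $\arg[\cQ(z-z_c)]$, where $\cQ$ is the complex charge and $z_c$ is the projected complex center of charge. We obtain the leading correction, which scales as $\omega^{-1/3}$ in the Bronnikov model, and give the image in closed form for a weakly charged rotating black hole. We also show that only one of the two light modes converts into gravitational waves. For a synchrotron ring, the Bronnikov and Reissner-Nordstr\"om intensities therefore differ at second order in the magnetic charge $q$, instead of fourth. The EVPA difference reaches tens of degrees and, for the mass and observing frequency of M87*, persists down to $q\sim10^{-3}M$.
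\end{abstract}

\maketitle

\section{Introduction}

Polarimetry now reaches the immediate surroundings of supermassive black holes. The Event Horizon Telescope has resolved the linear polarization of M87* \cite{EHT1} and Sgr A* \cite{EHT2}, and GRAVITY has followed the rotating polarization of near-infrared flares \cite{GRAVITY}. A common tool for interpreting such data is the ring model \cite{Narayan,Gelles}. It places a synchrotron-emitting fluid on an equatorial circle and carries the emitted polarization to the observer by parallel transport, with the help of the Penrose-Walker constant \cite{WP}.

The same tool has been applied to regular compact objects \cite{Liu,Angelov}, some of which solve the equations of general relativity coupled to nonlinear electrodynamics. Tlemissov, Toshmatov and Kov\'a\v{r} \cite{TTK} included the effective photon metric and compared the magnetically charged Bronnikov black hole \cite{Bronnikov} with the Reissner-Nordstr\"om (RN) one. They traced a single family of rays, kept the Penrose-Walker rule for the polarization, and found sizable differences at high charge and inclination. In that prescription the differences in intensity and in electric vector polarization angle (EVPA) are $O(q^4/M^4)$ at small charge.

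Nonlinear electrodynamics is, however, birefringent in general \cite{Novello,Obukhov,Perlick}. Recent papers have studied the resulting double shadows \cite{dePaula}, the two critical curves of a rotating solution \cite{Guzman}, and images in each mode with an adopted intensity law \cite{Dong}. The closest work to ours is Ref.~\cite{RatExp}. It finds that around a spherical magnetic black hole one mode is polarized tangentially on the screen and the other radially. It treats light as a test field at leading eikonal order and does not compute conversion into gravitational waves. Two-mode images and tilted polarization axes have also been studied for photons coupled to curvature \cite{Zhang,Rodal}.

In this paper we go beyond these results in three respects. First, we find the EVPA map for any stationary charged black hole with the asymptotics specified in section \ref{sec-bg}, Eq.~\eqref{law}. Second, we obtain its leading finite-frequency correction, Eq.~\eqref{eps}, and the complete image for a weakly charged rotating black hole, Eq.~\eqref{kerr-image}. Third, we derive the mode intensities from the coupled Einstein and electromagnetic equations, which show that the test-field law fails for one mode, Eq.~\eqref{intensities}.

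We borrow three ideas. The first is that polarization follows the birefringence axes out to a limiting radius. It is familiar for neutron stars \cite{Cheng,Heyl} and has been applied to magnetized accretion disks \cite{Caiazzo}. The second is the oscillation between light and gravitational waves, known for the RN black hole \cite{Gerlach}, and its suppression by a refractive index \cite{Raffelt}. Low-multipole conversion in nonlinear electrodynamics is studied in Ref.~\cite{Pradhan}. The third is Newman's complex center of charge \cite{Newman}.

Section \ref{sec-bg} specifies the backgrounds, and section \ref{sec-prop} derives the propagation equations. Section \ref{sec-evpa} establishes the EVPA law. Sections \ref{sec-kerr} and \ref{sec-ring} apply it to rotating black holes and to the ring of Ref.~\cite{TTK}, and section \ref{sec-disc} discusses its scope. We work in geometrical optics, with signature $(-,+,+,+)$ and Gaussian units with $G=c=1$.

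\section{Background and far-field profile}\label{sec-bg}

The action $\frac{1}{16\pi}\int \dd^4x\sqrt{-g}\,[R-L(F)]$, with $F=F_{\mu\nu}F^{\mu\nu}$, leads to
\begin{gather}
G_{\mu\nu}=2L_FF_{\mu\alpha}F_\nu{}^\alpha-\tfrac12 Lg_{\mu\nu},\nonumber\\
\nabla_\mu(L_FF^{\mu\nu})=0,\label{field}
\end{gather}
where a subscript $F$ denotes a derivative. We consider a stationary solution whose metric at large distance is
\begin{equation}\label{metric}
\dd s^2=-\Big(1-\frac{2M}{r}\Big)\dd t^2+\Big(1+\frac{2M}{r}\Big)\dd\vec x^{\,2}+O(r^{-2}).
\end{equation}
The fields seen by static observers are taken to have the usual multipole form
\begin{equation}\label{multipole}
\vec E+i\vec B=\frac{\cQ\,\hat r}{r^2}+\frac{3(\vec\cD\cdot\hat r)\hat r-\vec\cD+c_0\hat r}{r^3}+O(r^{-4}).
\end{equation}
Here $\cQ=q_E+iq\neq0$ combines the electric and magnetic charges, and $\vec\cD$ combines the electric and magnetic dipole moments in the same way. The constant $c_0$ will drop out. Finally, we assume that on this solution
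\begin{align}
L_F&=1+O(r^{1-p}),\nonumber\\
L_{FF}&=-L_2\,r^{5-p}\,[1+O(r^{-1})],\label{falloff}
\end{align}
with $L_2\ne0$ and $p\ge3$. All remainders are expansions in $1/r$ that may be differentiated. The model $L=F-\mu F^2$, for example, has $p=5$.

Our main example is the Bronnikov model \cite{Bronnikov},
\begin{equation}
L=\frac{F}{\cosh^2X},\qquad X=\frac{|q|^{3/2}}{2M}\left|\frac F2\right|^{1/4}.
\end{equation}
In terms of the areal radius, its static magnetic solution has $F=2q^2/r^4$, $X=q^2/(2Mr)$ and
\begin{gather}
\dd s^2=-f\dd t^2+f^{-1}\dd r^2+r^2\dd\Omega^2,\nonumber\\
f=1-\frac{4M^2}{q^2}X(1-T),\qquad T=\tanh X.
\end{gather}
Using $F\partial_F=\frac14X\partial_X$, we find
\begin{align}
L_F&=(1-T^2)\left(1-\tfrac12XT\right),\nonumber\\
2FL_{FF}&=-\tfrac14(1-T^2)X\left[5T+X(1-3T^2)\right].\label{LFF}
\end{align}
Thus $p=3$ and $L_2=3q^2/(32M^2)$.

The function $X(1-T)$ increases until $X(1+T)=1$ and then decreases. Outside the event horizon we therefore have $X<0.65$ and $T^2<1/3$. With these bounds, Eq.~\eqref{LFF} gives $L_{FF}<0$ and $0<\Phi<L_F$, where $\Phi=L_F+2FL_{FF}$, throughout the exterior of every Bronnikov black hole.

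\section{Polarization modes and propagation of light}\label{sec-prop}

On a charged background, light and metric perturbations are coupled. Let $f_{\mu\nu}=\delta F_{\mu\nu}$ and $h_{\mu\nu}=\delta g_{\mu\nu}$, and impose the harmonic gauge on the trace-reversed perturbation $\bar h_{\mu\nu}$. Linearizing Eq.~\eqref{field} gives
\begin{align}
&\nabla_\mu\Big[L_F\big(f^{\mu\nu}-h^{\mu\alpha}F_\alpha{}^\nu-h^{\nu\alpha}F^\mu{}_\alpha\big)\nonumber\\
&\qquad+\big(\tfrac12hL_F+L_{FF}\,\delta F\big)F^{\mu\nu}\Big]=0,\label{linM}\\
&-\tfrac12\Box\bar h_{\mu\nu}=2L_F\big(f_{\mu\alpha}F_\nu{}^\alpha+f_{\nu\alpha}F_\mu{}^\alpha\big)\nonumber\\
&\qquad+\big(4L_{FF}F_{\mu\alpha}F_\nu{}^\alpha-L_Fg_{\mu\nu}\big)F^{\beta\gamma}f_{\beta\gamma}+\dots\label{linE}
\end{align}
Here $\delta F=2F^{\alpha\beta}f_{\alpha\beta}-2h^{\alpha\beta}F_{\alpha\gamma}F_\beta{}^\gamma$, and the dots stand for terms containing undifferentiated $h_{\mu\nu}$.

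We insert $\delta A_\mu=\cA_\mu e^{i\omega S}$ and $\bar h_{\mu\nu}=H_{\mu\nu}e^{i\omega S}$, with $k_\mu=\partial_\mu S$ and $k_t=-1$, and define
\begin{equation}
v^\mu=F^{\mu\nu}k_\nu .
\end{equation}
At order $\omega^2$, Eq.~\eqref{linM} reads
\begin{equation}\label{symbol}
L_F\left[k^2\cA^\nu-(k\cdot\cA)k^\nu\right]+4L_{FF}(v\cdot\cA)v^\nu=0 .
\end{equation}
Suppose that $L_{FF}v^2\neq0$. If $k^2\neq0$, the gauge choice $k\cdot\cA=0$ gives the extraordinary mode,
\begin{equation}\label{emode}
\cA\parallel\hat v=v/|v|,\qquad L_Fk^2+4L_{FF}v^2=0.
\end{equation}
If $k^2=0$, then $k$ and $v$ are independent and we obtain the ordinary mode,
\begin{equation}\label{omode}
\cA\parallel\hat w,\qquad \hat w\cdot k=\hat w\cdot v=0,\qquad \hat w^2=1 .
\end{equation}
These are the two known light cones \cite{Novello,Obukhov}, and both are present even though $L$ depends on $F$ alone. Only the first belongs to the effective metric used in Ref.~\cite{TTK}. In each mode the local field fixes the direction of polarization, so parallel transport cannot be imposed in addition.

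The amplitudes follow from the terms of order $\omega$. For the extraordinary mode $k^2\ne0$, so Eq.~\eqref{linE} gives $H=O(\cA/\omega)$. The metric perturbation then enters Eq.~\eqref{linM} only at order $\omega^0$, and the mode propagates as a test field. The test-field equation conserves the current
\begin{equation}
\mathrm{Im}\big[\delta A_\nu^*\big(L_Ff^{\mu\nu}+2L_{FF}F^{\alpha\beta}f_{\alpha\beta}F^{\mu\nu}\big)\big].
\end{equation}
At leading order this current is tangent to the rays of Eq.~\eqref{emode}, so the number of extraordinary photons is conserved along them.

The ordinary mode shares its light cone with gravitational waves, and $H$ can be as large as $\cA$. Put $\cA=A_o\hat w$, $H_\times=H_{\mu\nu}\hat v^\mu\hat w^\nu$ and $D=k\cdot\nabla+\frac12\nabla\cdot k$, and contract Eq.~\eqref{linM} with $\hat w_\nu$. The term $L_Ff^{\mu\nu}$ gives $2i\omega\sqrt{L_F}\,D(\sqrt{L_F}A_o)$. The terms proportional to $F^{\mu\nu}$ drop out because $\hat w\cdot v=0$. So does the term with $h^{\mu\alpha}$, because the gauge condition gives $k_\mu h^{\mu\alpha}=\frac12hk^\alpha$. The remaining term is $i\omega L_F|v|H_\times$. In Eq.~\eqref{linE} the second line is of order $\omega^0$, since $v\cdot\cA=0$. We are left with
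\begin{align}
D\big(\sqrt{L_F}A_o\big)&=-\tfrac12\sqrt{L_F}\,|v|\,H_\times,\nonumber\\
\hat v^\mu\hat w^\nu DH_{\mu\nu}&=2L_F|v|A_o .\label{mix}
\end{align}
When $\hat v$ is parallel transported, these equations rotate the pair $(\sqrt{L_F}A_o,\frac12H_\times)$ through the angle
\begin{equation}\label{Theta}
\Theta=\int\sqrt{L_F}\,|v|\,\dd\lambda ,
\end{equation}
where $\lambda$ is the affine parameter. A fraction $\cos^2\Theta$ of the emitted ordinary photons then reaches infinity as light.

The separation into modes fails where the two cones nearly coincide. This happens far from any black hole, and everywhere around a weakly charged one. In such regions we use the quasi-isotropic expansion \cite{Kravtsov}: we set $L_F=1$, take $k$ null, and count the last term of Eq.~\eqref{symbol} among the terms of order $\omega$. Modulo $k$, this gives
\begin{equation}
D\cA=-2i\omega L_{FF}(v\cdot\cA)\,v .
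\end{equation}
We have dropped the coupling to $H$, which changes the amplitudes by at most $O(\int|v|\dd\lambda)$ in the region concerned.

Let $\chi$ be the angle of $\hat v$ in a parallel-transported screen, so that $\hat v'=\chi'\hat w$ and $\hat w'=-\chi'\hat v$, with a prime for $\dd/\dd\lambda$. Removing the common focusing factor and writing $\cA\propto J_e\hat v+J_o\hat w$, we obtain
\begin{gather}
J_e'=i\omega\kappa J_e+\chi'J_o,\qquad J_o'=-\chi'J_e,\label{jones}\\
\kappa=-2L_{FF}v^2 .\nonumber
\end{gather}
For $\kappa=0$ this is parallel transport.

In weak fields, Eq.~\eqref{jones} also covers the Euler-Heisenberg model $L=F-\mu(F^2+\frac74\mathcal G^2)$, where $\mathcal G=F_{\mu\nu}{*F}^{\mu\nu}$. The new term adds $4L_{\mathcal{GG}}(w\cdot\cA)w^\nu$ to Eq.~\eqref{symbol}, with $w^\mu={*F}^{\mu\nu}k_\nu=\pm|v|\hat w^\mu$ modulo $k$. After a common phase is removed, $L_{FF}$ is replaced by $L_{FF}-L_{\mathcal{GG}}=3\mu/2$.

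\section{Screen coordinates and limiting EVPA}\label{sec-evpa}

Let $\vec n$ point toward an observer at infinity, and let $(\vec e_x,\vec e_y,\vec n)$ be a right-handed frame. We label a ray by its screen position $z=x+iy$ and transport the screen axes back along it. In the frame of a static observer, the transverse part of $v$ is the local frequency times $\vec E_\perp+\hat k\times\vec B$. Its complex component is therefore
\begin{equation}\label{vcomplex}
\mathsf v\equiv v_x+iv_y=k^{\hat t}\,(\vec E+i\vec B)\cdot(\vec e_x+i\vec e_y).
\end{equation}

The $1/r$ part of the metric \eqref{metric} is spherically symmetric. It deflects the ray only along $\hat r$, whose transverse component is $O(r^{-1})$, and it does not twist the screen. The rest of the metric has gradient $O(r^{-3})$. The ray direction and the screen axes thus approach their limits as $O(r^{-2})$, and the transverse position does so as $O(r^{-1})$. It follows that $\hat r\cdot(\vec e_x+i\vec e_y)=z/r+O(r^{-2})$, and Eq.~\eqref{multipole} yields
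\begin{gather}
\mathsf v=\frac{\cQ\,(z-z_c)}{r^3}+O(r^{-4}),\label{vfar}\\
z_c=\frac{\vec\cD\cdot(\vec e_x+i\vec e_y)}{\cQ}.\label{zc}
\end{gather}
The monopole and the dipole contribute at the same order, because the ray is almost parallel to the monopole field. The point $z_c$ is the projection of the complex center of charge $\vec\cD/\cQ$, and $z-z_c$ does not depend on the choice of origin.

For $z\ne z_c$ we conclude that
\begin{gather}
\chi=\chi_\infty+\frac{\chi_1}{r}+O(r^{-2}),\quad \chi_\infty=\arg[\cQ(z-z_c)],\label{chi}\\
\omega|\kappa|=\frac{p\,\rpl^p}{r^{p+1}}\left[1+O(r^{-1})\right],\label{kappa}
\end{gather}
where $\chi_1$ is a constant of the ray and
\begin{equation}\label{rpl}
\rpl=\left(\frac{2\omega|L_2|}{p}\,|\cQ|^2|z-z_c|^2\right)^{1/p}
\end{equation}
is the polarization-limiting radius. The modes become degenerate beyond $\rpl$, so we cannot simply evaluate Eqs.~\eqref{emode} and \eqref{omode} at the observer. We have to solve Eq.~\eqref{jones} across this radius.

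We do so for large $\rpl$, in units $M=1$, on a ray segment $\lambda\geq\lambda_0\geq1$ on which $\kappa$ does not vanish. We take $\kappa>0$, as the other sign follows by complex conjugation. Define the remaining delay $\tau(\lambda)=\int_\lambda^\infty\kappa\,\dd\lambda$ and put $J_e=e^{-i\omega\tau}c_e$, $J_o=c_o$. Then
\begin{equation}\label{ceq}
c_e'=\chi'e^{i\omega\tau}c_o,\qquad c_o'=-\chi'e^{-i\omega\tau}c_e ,
\end{equation}
and $|c_e|^2+|c_o|^2$ is conserved. Let the solution that starts as $(1,0)$ end as $(\sigma,\epsilon)$. The one that starts as $(0,1)$ then ends as $(-\epsilon^*,\sigma^*)$.

To estimate $\sigma$ and $\epsilon$, consider
\begin{equation}
W(\lambda)=\int_{\lambda_0}^\lambda\chi'e^{-i\omega\tau}\dd\lambda
=\int_{\lambda_0}^\lambda\frac{\chi'}{i\omega\kappa}\big(e^{-i\omega\tau}\big)'\dd\lambda .
\end{equation}
By Eqs.~\eqref{chi} and \eqref{kappa}, the ratio $\chi'/(\omega\kappa)$ is $O(\lambda^{p-1}/\rpl^p)$ and its derivative is $O(\lambda^{p-2}/\rpl^p)$. We integrate by parts for $\lambda<\rpl$ and use $\chi'=O(\lambda^{-2})$ for $\lambda>\rpl$. This gives
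\begin{equation}
|W(\lambda)|\le N(\lambda)\equiv C\,\frac{\min(\lambda,\rpl)^{p-1}}{\rpl^p},
\end{equation}
with $C$ independent of $\rpl$. The second of Eqs.~\eqref{ceq} integrates to
\begin{equation}\label{co}
c_o=-Wc_e+\int_{\lambda_0}^\lambda Wc_e'\,\dd\lambda .
\end{equation}
Since $N$ is nondecreasing and $|c_e'|\le|\chi'|$ is integrable, we have $c_o=O(N)$. The first of Eqs.~\eqref{ceq} now gives
\begin{equation}
\int|c_e'|\,\dd\lambda=O\Big(\int N\lambda^{-2}\dd\lambda\Big)=O(\rpl^{-2}).
\end{equation}
Hence $\sigma=1+O(\rpl^{-2})$ and, by Eq.~\eqref{co}, $\epsilon=-W(\infty)+O(\rpl^{-3})$.

To evaluate $W(\infty)$, define $u$ by $\omega\tau=(\rpl u)^p$. Then $u=1/r+O(r^{-2})$ and
\begin{equation}
-W(\infty)=\int_0^{u_0}\left[\chi_1+O(u)\right]e^{-i(\rpl u)^p}\dd u .
\end{equation}
Splitting the integral at $u=1/\rpl$ as above shows that the $O(u)$ term contributes $O(\rpl^{-2})$. In the first term, moving the upper limit to infinity costs $O(\lambda_0^{p-1}/\rpl^p)$. With $\int_0^\infty e^{-iy^p}\dd y=\Gamma(1+1/p)\,e^{-i\pi/2p}$ we find, at fixed $\lambda_0$,
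\begin{equation}\label{eps}
\epsilon=\Gamma\Big(1+\frac1p\Big)e^{-i\pi/2p}\,\frac{\chi_1}{\rpl}+O(\rpl^{-2}).
\end{equation}

The Stokes parameters relative to the mode axes are $\tilde Q=|J_e|^2-|J_o|^2$ and $\tilde U+iV=2J_e^*J_o$. Denote their values at $\lambda_0$ by a subscript $0$, and let $\Delta=\omega\tau(\lambda_0)$ be the retardation. Up to $O(\rpl^{-2})$, the values at the observer are
\begin{align}
\tilde Q&=\tilde Q_0-2\,\mathrm{Re}\big[\epsilon\, e^{i\Delta}(\tilde U_0-iV_0)\big],\nonumber\\
\tilde U+iV&=2\epsilon\,\tilde Q_0+e^{-i\Delta}(\tilde U_0+iV_0).\label{stokes}
\end{align}
Averaging over a band $\delta\omega$ reduces the terms with $e^{\pm i\Delta}$ by a factor $O(1/\tau\delta\omega)$. For $\tau\delta\omega\gg1$ the two modes therefore add incoherently.

If the charge is not small, Eq.~\eqref{jones} holds only in the far zone, and we match it to the separate modes at $\lambda_0=R=\rpl^{9/10}$. At $R$, the correction to the mode polarizations \eqref{emode} and \eqref{omode} is $\chi'/(\omega\kappa)=O(R^{p-1}/\rpl^p)$. Beyond $R$, Eq.~\eqref{jones} omits the gravitational mixing, $O(R^{-2})$, amplitude corrections of the order of the anisotropy, $O(R^{1-p})$, and the phase of second order in the anisotropy, $O(\rpl^pR^{1-2p})$. For $p\ge3$ all four errors are $o(1/\rpl)$. The leading term of Eq.~\eqref{eps} thus holds at any charge.

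We can now state the main result. Let a bounded source radiate on a background obeying Eqs.~\eqref{metric}--\eqref{falloff}. Let the two modes arrive at $z\neq z_c$ with intensities $I_e$ and $I_o$, and with a relative delay much longer than $1/\delta\omega$. Write $P=Q+iU$ in the screen axes, so that ${\rm EVPA}=\frac12\arg P$. Then
\begin{align}
P&=(I_e-I_o)\,e^{2i(\chi_\infty+\mathrm{Re}\,\epsilon)},\nonumber\\
V&=2(I_e-I_o)\,\mathrm{Im}\,\epsilon ,\label{PV}
\end{align}
up to $o(M/\rpl)$ times the total intensity. In particular, wherever $I_e\ne I_o$,
\begin{equation}\label{law}
{\rm EVPA}=\arg[\cQ(z-z_c)]+O(\omega^{-1/p})\quad {\rm mod}\ \frac{\pi}{2}.
\end{equation}

The source and the strong-field geometry enter the limiting pattern only through $I_e-I_o$, whose sign selects one of two perpendicular directions. For a purely magnetic or purely electric charge, the polarization is tangential or radial about $z_c$. For a dyon it follows logarithmic spirals about $z_c$, with a pitch set by $q/q_E$. The spherical pattern of Ref.~\cite{RatExp} is the case $z_c=0$, $\cQ=iq$.

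\section{Rotating black hole and Penrose-Walker constant}\label{sec-kerr}

To leading order in the charge and in the nonlinearity, a rotating black hole is described by the Kerr metric and the Kerr-Newman electromagnetic field. In the Carter frame this field is
\begin{equation}\label{KN}
\vec E+i\vec B=\frac{\cQ\,\hat r}{\zeta^2},\qquad \zeta=r-ia\cos\theta ,
\end{equation}
and its dipole moment is $\vec\cD=i\cQ\vec a$. We take the $y$ axis along the projected spin and denote the inclination by $\theta_0$. Equation \eqref{zc} gives
\begin{equation}
z_c=-a\sin\theta_0 .
\end{equation}
In this regime Eq.~\eqref{jones} holds all the way from the emitter, and its coefficients can be found exactly.

Let $Z_{\mu\nu}$ be the normalized self-dual two-form built on the principal null directions, so that the self-dual part of the field \eqref{KN} is $\cQ Z_{\mu\nu}/\zeta^2$. The theorem of Walker and Penrose \cite{WP} states that $\zeta Z_{\mu\nu}m^\mu k^\nu$ is constant along a null geodesic whenever $m$ is parallel transported and orthogonal to $k$. We choose $m=e_x+ie_y$. By Eq.~\eqref{vcomplex}, only the self-dual part of the field contributes to $\mathsf v=F_{\mu\nu}m^\mu k^\nu$. Hence $\zeta^3\mathsf v$ is constant, and Eq.~\eqref{vfar} fixes its value:
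\begin{equation}\label{vkerr}
\mathsf v=\frac{\cQ\,(z+a\sin\theta_0)}{(r-ia\cos\theta)^3}.
\end{equation}
As a check, a direct evaluation in the Carter frame gives $v^2=|\cQ|^2K/|\zeta|^6$, where $K=(x+a\sin\theta_0)^2+y^2$ is Carter's constant.

Along every ray, including those of higher-order images, we therefore have
\begin{equation}
\chi=\chi_\infty+3\vartheta,\qquad \vartheta=\arctan\frac{a\cos\theta}{r},
\end{equation}
and $\chi_1=3a\cos\theta_0$. For a magnetic charge, $F=2q^2|\zeta|^{-4}\cos4\vartheta$. The weak-field form $L=F(1-X^2)$ of the Bronnikov Lagrangian then gives
\begin{equation}\label{kappaB}
\kappa=\frac{3q^4|z-z_c|^2}{16M^2|\zeta|^4\sqrt{\cos4\vartheta}},\qquad
\rpl^3=\frac{\omega q^4|z-z_c|^2}{16M^2}.
\end{equation}
This Lagrangian is not smooth at $F=0$, so we require $|a|<M/\sqrt2$, which keeps $|\vartheta|<\pi/8$ outside the horizon. The Euler-Heisenberg model has $\kappa=-3\mu|\cQ|^2|z-z_c|^2/|\zeta|^6$ and needs no restriction on the spin. In both cases $\kappa$ has a fixed sign, so the delay is nonzero and the estimates of section \ref{sec-evpa} apply to the whole ray.

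Suppose that parallel transport would give the screen polarization $P_{\rm PW}$ for an emitter at $\vartheta=\vartheta_s$. Its initial Stokes parameter is then $\tilde Q_0=\mathrm{Re}(P_{\rm PW}e^{-2i\chi_\infty-6i\vartheta_s})$. By Eq.~\eqref{stokes}, the band-averaged image for $\rpl\gg M$ has the same total intensity and
\begin{equation}\label{kerr-image}
P=e^{2i\chi_\infty}\,\mathrm{Re}\left(P_{\rm PW}\,e^{-2i\chi_\infty-6i\vartheta_s}\right).
\end{equation}
For an equatorial source and a magnetic charge this becomes
\begin{equation}\label{kerr-eq}
P=\frac12\left[P_{\rm PW}+\left(\frac{z+a\sin\theta_0}{z^*+a\sin\theta_0}\right)^{2}P_{\rm PW}^*\right].
\end{equation}
The magnitude of the charge has dropped out. Any Kerr ring image, such as those of Ref.~\cite{Gelles}, is converted into its birefringent counterpart by this formula, with no further ray tracing.

In the Bronnikov model, the corrections \eqref{eps} and \eqref{PV} are
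\begin{align}
\delta\,{\rm EVPA}&=\frac{\sqrt3}{2}\,\Gamma\Big(\frac13\Big)\frac{a\cos\theta_0}{\rpl},\nonumber\\
\frac{V}{I_e-I_o}&=-\Gamma\Big(\frac13\Big)\frac{a\cos\theta_0}{\rpl}.\label{kerr-corr}
\end{align}
They are nonzero for $a\cos\theta_0\neq0$, so the error exponent in Eq.~\eqref{law} cannot be improved.

\section{Ring setup}\label{sec-ring}

We return to the static magnetic black holes of Ref.~\cite{TTK}, at first with arbitrary charge. Each ray lies in a plane. The vector $\hat v$ is the normal to that plane and is parallel transported, so $\chi'=0$. The dispersion relations give the angle swept by a ray of impact parameter $b=|z|$ as
\begin{equation}\label{lens}
\psi=\int\frac{\Sigma\, b\,|\dd r|}{r^2\sqrt{1-\Sigma fb^2/r^2}},
\end{equation}
with $\Sigma=\Phi/L_F$ for extraordinary rays and $\Sigma=1$ for ordinary ones.

The rays are Hamiltonian, so conservation of photon number implies that the occupation number is constant along them. Define the emitted intensity of a mode as $\nu^3$ times its occupation number. On ordinary rays $|v|=|q|b/r^3$ and $\dd\psi=b\,\dd\lambda/r^2$, and section \ref{sec-prop} gives
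\begin{gather}
I_e=\delta_e^3\,I_e^{\rm em},\qquad I_o=\delta_o^3\,I_o^{\rm em}\cos^2\Theta,\nonumber\\
\Theta=|q|\int\frac{\sqrt{L_F}}{r}\,\dd\psi .\label{intensities}
\end{gather}
Here $\delta=-1/(k_\mu u^\mu)$ is the frequency shift for an emitter with four-velocity $u^\mu$. It contains no factor of $L_F$, as also noted in Ref.~\cite{Dong}. For the RN black hole the factor $\cos^2\Theta$ multiplies both polarizations \cite{Gerlach}. For the Bronnikov black hole it multiplies only the radial one, which disappears altogether on rays with $\Theta=\pi/2$.

Now let the ring have radius $r_s$, and let $(\hat x,\hat y,\hat z)$ be the radial, azimuthal and vertical directions of a static frame at azimuth $\phi$. The fluid has velocity $\beta\hat y$, where $\beta$ may have either sign. A photon of the direct image leaves along \cite{Narayan}
\begin{gather}
\hat k=(\cos\alpha,\,-\sin\alpha\sin\xi,\,\sin\alpha\cos\xi),\nonumber\\
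\cos\xi=\frac{\cos\theta_0}{\sin\psi},\qquad \sin\xi=\frac{\sin\theta_0\cos\phi}{\sin\psi},
\end{gather}
where $\alpha$ is the emission angle and $\cos\psi=-\sin\theta_0\sin\phi$.

The ring model prescribes a polarization along $\vec k\times\vec B$ in the fluid frame, where the monopole field is still radial. This vector is the contraction of $k$ with a two-form that is purely magnetic in the fluid frame. In the static frame that two-form has magnetic and electric parts proportional to $\hat x$ and $\beta\hat z$. The polarization is therefore the transverse part of $\hat k\times\hat x+\beta\hat z$. Up to a common sign, the mode axes are
\begin{align}
\hat v&=(0,\,\cos\xi,\,\sin\xi),\nonumber\\
\hat w&=(-\sin\alpha,\,-\cos\alpha\sin\xi,\,\cos\alpha\cos\xi).
\end{align}
Projecting on them, we find that the emitted polarization makes an angle $\eta$ with $\hat v$, where
\begin{equation}\label{eta}
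\tan\eta=\frac{\beta\cos\alpha\cos\xi}{\sin\alpha+\beta\sin\xi}.
\end{equation}

We compare the intensities first, taking the high-frequency limit and then expanding in $q/M$. Let $I_0$ be the RN ring-model intensity without conversion. Both $L_F-1$ and $\Sigma-1$ are $O(q^4/M^4)$, and the two metrics agree to that order. Up to such terms, a ring element has $I_e=I_0\cos^2\eta$ and $I_o=I_0\sin^2\eta\cos^2\Theta$, whereas $I_{\rm RN}=I_0\cos^2\Theta$. With $I=I_e+I_o$, we obtain
\begin{equation}\label{dI}
\frac{I-I_{\rm RN}}{I_0}=q^2\cos^2\eta\left(\int\frac{\dd\psi}{r}\right)^2+O\!\left(\frac{q^4}{M^4}\right).
\end{equation}
The Bronnikov ring is thus brighter at order $q^2$, while the effects of the effective metric begin at order $q^4$.

For the polarization we take $|q|\ll M$, so that the rays are those of the Schwarzschild metric and $\Theta$ is negligible. Since $\chi'=0$, Eq.~\eqref{jones} can be solved for any retardation:
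\begin{gather}
\tilde Q=I\cos2\eta,\qquad \tilde U+iV=Ie^{-i\Delta}\sin2\eta,\label{ring}\\
\Delta=\frac{3\omega q^4b^2}{16M^2}\int\frac{\dd\lambda}{r^4}\ \ge\ \frac{\omega q^4b^2}{16M^2r_s^3}.\label{Delta}
\end{gather}
The inequality follows from $|\dd r/\dd\lambda|\le1$. The RN image corresponds to $\Delta=0$. A flat band of width $\delta\omega$ multiplies $\tilde U+iV$ by a factor of modulus at most $2\omega/(\Delta\,\delta\omega)$. When that factor is small,
\begin{gather}
|P|/I=|\cos2\eta|,\nonumber\\
|\Delta{\rm EVPA}|=\min\left(|\eta|,\,90^\circ-|\eta|\right),\label{devpa}
\end{gather}
where $\Delta{\rm EVPA}={\rm EVPA}-{\rm EVPA}_{\rm RN}$ and $|\eta|\le90^\circ$. Neither quantity depends on $q$. Table \ref{tab} gives examples that include the three inclinations of Ref.~\cite{TTK}.

\begin{table}[t]
\caption{Polarization at the near side, $\phi=-\pi/2$, of a Keplerian ring with $r_s=6M$ and $|\beta|=1/2$. The entries follow from Eqs.~\eqref{eta} and \eqref{devpa} with the approximation $1-\cos\alpha\simeq(1-2M/r_s)(1-\cos\psi)$ of Ref.~\cite{Beloborodov}.}\label{tab}
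\begin{ruledtabular}
\begin{tabular}{ccccc}
$\theta_0$ & $|\eta|$ & $|P|/I$ & direction & $|\Delta{\rm EVPA}|$\\
\hline
$0^\circ$ & $10^\circ$ & 0.94 & tangential & $10^\circ$\\
$20^\circ$ & $19^\circ$ & 0.79 & tangential & $19^\circ$\\
$60^\circ$ & $48^\circ$ & 0.10 & radial & $42^\circ$\\
$80^\circ$ & $74^\circ$ & 0.85 & radial & $16^\circ$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The upper limit of $45^\circ$ in Eq.~\eqref{devpa} is approached on every ring with $|\beta|\tan\theta_0\ge1$ and $\theta_0<90^\circ$. To see this, note that $f(r)\geq f(r_s)$ on an outgoing Schwarzschild ray. With $\sin\alpha=b\sqrt{f(r_s)}/r_s$, Eq.~\eqref{lens} then gives $\psi\geq\alpha/\sqrt{f(r_s)}>\alpha$. At the near side, $\xi=0$ and $\psi=\pi/2-\theta_0$, so
\begin{equation}
|\tan\eta|=|\beta|\cot\alpha>|\beta|\tan\theta_0\ge1 .
\end{equation}
At one of the points $\phi=0,\pi$ we have $\beta\sin\xi=|\beta|\sin\theta_0$ and $\cos\xi=\cos\theta_0$, so $|\tan\eta|<\cot\theta_0<1$. The numerator and denominator of Eq.~\eqref{eta} never vanish together, and $\cos2\eta$ is continuous around the ring. It therefore changes sign on both arcs joining these two points. At each sign change the polarization vanishes and the EVPA jumps by $90^\circ$.

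It remains to see how small the charge may be. For M87*, with $M=6.5\times10^9M_\odot$ at 230 GHz, $\omega M\simeq4.6\times10^{16}$. A face-on ring at $r_s=6M$ has $b^2\simeq48M^2$, and Eq.~\eqref{Delta} becomes
\begin{equation}
\Delta\gtrsim\left(\frac{q}{2\times10^{-4}M}\right)^4 .
\end{equation}
The retardation thus reaches one radian by $q\simeq2\times10^{-4}M$. For $q=2\times10^{-3}M$ and a one percent bandwidth, the residual $\tilde U$ and $V$ are at most two percent of $I$. At this charge the parameter $q^4/M^4$, which controls the differences in the prescription of Ref.~\cite{TTK}, is $1.6\times10^{-11}$.

\section{Discussion}\label{sec-disc}

We have shown that the high-frequency EVPA map of a stationary charged black hole in birefringent electrodynamics is fixed, modulo $90^\circ$, by three numbers: the phase of $\cQ$ and the two coordinates of $z_c$. A uniform foreground Faraday screen only shifts the first of them. The form of the map can therefore be tested without a model of the emission. In Maxwell theory, a source-independent EVPA is known for synchrotron radiation emitted at the horizon \cite{Chael}. The pattern found here is produced during propagation and extends over the image.

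For a weakly charged black hole, the center of the pattern measures the spin. To first order in $a$, the shadow is a circle centered at $x=2a\sin\theta_0$ \cite{Bardeen}, so the two centers are separated by $3a\sin\theta_0$. The other component, $a\cos\theta_0$, appears in the frequency-dependent terms \eqref{kerr-corr}.

For the comparison of the Bronnikov and RN rings, the leading effects turn out to be mode-selective conversion into gravitational waves, Eq.~\eqref{dI}, and retardation, Eq.~\eqref{ring}. The retardation contains the large factor $\omega M$. This is why polarization responds to charges about three orders of magnitude below those that appreciably change the shadow.

The results have several limits. They are derived within geometrical optics, and the estimates are not uniform as $z\to z_c$. Equation \eqref{law} applies to any rotating solution with the stated asymptotics, but we have not constructed one at large charge, and our closed-form rotating images require a small charge. The ring emissivity is the phenomenological one of Refs.~\cite{Narayan,TTK}, although Eq.~\eqref{law} does not depend on it. Finally, we have assumed that the field of the black hole governs propagation out to $\rpl$. Plasma or an ambient magnetic field could dominate there, so our numbers describe the sensitivity of an isolated system and are not observational bounds.

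\end{document}
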